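\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{definition}
\newtheorem*{ex}{Example}

\newcommand\alge{\mathfrak{A}}
\newcommand\Da{\mathfrak{D}}
\newcommand\Ea{\mathfrak{E}}
\newcommand\Ha{\mathfrak{H}}
\newcommand\Ma{\mathfrak{M}}
\newcommand\OO{\mathcal O}
\newcommand\MM{\mathbb{M}}
\newcommand\ad{\mathbb{A}}
\newcommand\GL{\mathrm{GL}}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand\smat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Eichler orders, Gaussian elimination and representation fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Da=\OO_X+I\Da_0$, where $\Da_0$ is an Eichler order in a
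quaternion algebra over a global field and $I$ is an integral ideal.
Arenas-Carmona determined the spinor class field of $\Da$, and the
representation field of each of its suborders, by studying subtrees
of the Bruhat--Tits tree. We prove his theorem, in the same
generality, from one step of Gaussian elimination on a $2\times2$
matrix. A second matrix computation recovers the description of the
finite intersections of maximal orders.
\end{abstract}

\section{Introduction}

Fix a quaternion algebra $\alge$ over a global field $K$, and an
A-curve $X$ whose function field is $K$ (\cite{commutative}, \S2).
Thus $X$ is the spectrum of a ring of $S$-integers or a smooth
projective curve over a finite field. We regard it as a set of
non-archimedean places, containing almost all of them. All global
orders below are $X$-orders. An order contained in one member of a
genus need not have a conjugate in every member. This phenomenon,
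now called selectivity, goes back to Chevalley \cite{Chevalley}.
For quaternion algebras, the results closest to our subject are
listed below, with $\Da$ the larger order and $\Ha$ the smaller one.

\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
Year & Ref. & $\Da$ & $\Ha$\\ \hline\hline
1999 & \cite{CF} & maximal & commutative\\ \hline
2004 & \cite{Chan}, \cite{Guo} & Eichler & commutative\\ \hline
2011 & \cite{trees} & finite intersection of maximal orders & arbitrary\\ \hline
2016 & \cite{optimal} & Eichler & rank $2$ or $3$, optimally embedded\\ \hline
\end{tabular}
\end{center}

We use the language of \cite{trees}. Write $N$ for the reduced norm
and $J_K$ for the idele group. Given orders $\Ha\subseteq\Da$, with
$\Da$ of rank $4$, the spinor image and the relative spinor image are
\begin{align*}
H(\Da)&=\{N(a)\mid a\in\alge_\ad^*,\ a\Da a^{-1}=\Da\},\\
H(\Da|\Ha)&=\{N(a)\mid a\in\alge_\ad^*,\ a\Ha a^{-1}\subseteq\Da\},
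\end{align*}
where the conditions are imposed on the completions at the places of
$X$. The class field of $K^*H(\Da)$ is the \emph{spinor class field}
$\Sigma$. When $K^*H(\Da|\Ha)$ is a group, its class field is the
\emph{representation field} $F(\Da|\Ha)$. It governs selectivity: some
order in the spinor genus of $a\Da a^{-1}$ contains $\Ha$ exactly when
$N(a)$ has trivial Artin symbol on $F(\Da|\Ha)$.

An Eichler order is an intersection of two maximal orders. Its level
at a place splitting $\alge$ is recalled in \S2. At the other places
of $X$ it is maximal, and its level is $0$. Our aim is a short proof
of the main theorem of \cite{trees}.

\begin{theorem}[Arenas-Carmona]\label{main}
Let $\Da_0$ be an Eichler order, of level $d_\wp$ at $\wp\in X$, let
$I$ be a non-zero integral ideal, and put $\Da=\OO_X+I\Da_0$.
\begin{enumerate}
\item The field $\Sigma$ is the maximal abelian extension of $K$, of
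exponent dividing $2$, in which no non-archimedean place ramifies and
the following places split completely:
\begin{enumerate}
\item the non-archimedean places outside $X$,
\item the archimedean places that split $\alge$,
\item the places of $X$ that do not split $\alge$,
\item the places of $X$ where $d_\wp$ is odd.
\end{enumerate}
\item Every suborder $\Ha\subseteq\Da$, of any rank, has a
representation field. It is the maximal subextension of $\Sigma/K$ in
which each $\wp\in X$ with the following property splits completely:
a conjugate of $\Ha_\wp$ lies in $(\OO_X+I\Da_1)_\wp$, for some
Eichler order $\Da_1$ of level greater than $d_\wp$ at $\wp$.
\end{enumerate}
\end{theorem}

The only earlier proof we know for arbitrary $\Ha$ is the one in
\S\S2--3 of \cite{trees}. It attaches to $\Ha_\wp$ a set of vertices
in the Bruhat--Tits tree. One shows that this set is connected, and
that the operation $\Ea\mapsto\OO_\wp+I_\wp\Ea$ commutes with
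intersections. Conjugations are then translated into pairs of
vertices, and their norms into parities of distances. Finally, two
longest paths are compared, according to whether they share an edge.

Here these steps give way to Lemma \ref{key}, which is proved by
factoring one matrix into triangular ones and reading off two entries.
It makes no use of the tree or of the structure of $\Ha$, and it
holds in every characteristic. We keep from \cite{trees} the passage
from local spinor images to class fields, and the remark that a local
image can take only two values. The two easy cases of Proposition
\ref{local} are matrix versions of Corollaries 3.1 and 3.2 there.
Computing with Eichler orders in coordinates is classical
\cite{Hijikata}, and for maximal orders Lemma \ref{key} also follows
from the elementary divisor argument in \S3 of \cite{commutative}.

The proof of Theorem \ref{main} ends in \S3. Independently of it, we
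show in \S4 that the companion result of \cite{trees}, which
identifies the orders under study, can also be proved with matrices.
The local equivalence of (2) and (3) is due to Tu \cite{Tu}.

\begin{theorem}[Tu, Arenas-Carmona]\label{three}
These three classes of orders in $\alge$ coincide:
\begin{enumerate}
\item the orders $\OO_X+I\Da_0$ as above, with $I_\wp=\OO_\wp$ at each
$\wp\in X$ that does not split $\alge$,
\item the intersections of finitely many maximal orders,
\item the intersections of three, not necessarily distinct, maximal
orders.
\end{enumerate}
\end{theorem}

\section{Eichler orders and elimination}

Throughout this section $k$ is a non-archimedean local field, with
valuation $v$, valuation ring $\OO$ and uniformizer $\pi$, and
$r\geq0$ is a fixed integer. For integers $i,j$ with $i+j\geq0$, set
$$\Ea(i,j)=\mat{\OO}{\pi^i\OO}{\pi^j\OO}{\OO},\qquad
\Da(i,j)=\OO+\pi^r\Ea(i,j).$$
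The Eichler orders of level $d$ in $\MM_2(k)$ are the conjugates of
$\Ea(0,d)$ (\cite{vigneras}, \S II.2). The matrix
$\tau=\mathrm{diag}(1,\pi)$ satisfies
\begin{equation}\label{shift}
\tau^{-1}\Ea(i,j)\tau=\Ea(i+1,j-1),
\end{equation}
so any $\Ea(i,j)$ with $i+j=d$ serves equally well as a model. For
$i,j\geq0$ we have
\begin{equation}\label{entries}
\Da(i,j)=\{h\in\OO+\pi^r\MM_2(\OO)\mid v(h_{12})\geq r+i,\
v(h_{21})\geq r+j\}.
\end{equation}

\begin{lemma}\label{key}
Let $m\geq0$, and let $g\in\GL_2(k)$ with $v(\det g)$ odd. If both
$\Ha$ and $g\Ha g^{-1}$ are contained in $\Da(m,m)$, then a conjugate
of $\Ha$ is contained in $\Da(m,m+1)$.
\end{lemma}

\begin{proof}
The matrix $\sigma=\smat0110$ normalizes $\Da(m,m)$. Hence we may
replace the pair $(g,\Ha)$ by $(\sigma g,\Ha)$, by
$(g\sigma,\sigma\Ha\sigma)$, or by $(\lambda g,\Ha)$ with
$\lambda\in k^*$, without affecting the hypotheses or the conclusion.
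In this way, move an entry of $g$ of least valuation to the upper left
corner, and divide by it. Now $g$ is integral and
$$g=lu,\qquad l=\mat10c1\in\GL_2(\OO),\qquad u=\mat1b0\Delta.$$
Since $\Delta=\det g$ is integral and has odd valuation,
$v(\Delta)\geq1$.

Take $h\in\Ha$, put $h'=ghg^{-1}$, and consider
$$f=uhu^{-1}=l^{-1}h'l.$$
The first expression gives $f_{21}=\Delta h_{21}$. The second gives
$f_{12}=h'_{12}$ and $f\in\OO+\pi^r\MM_2(\OO)$. As $h$ and $h'$ lie in
$\Da(m,m)$, it follows from (\ref{entries}) that $f\in\Da(m,m+1)$.
Thus $u\Ha u^{-1}\subseteq\Da(m,m+1)$.
\end{proof}

\section{Spinor images and class fields}

We keep the notation of \S2. Let $\Da=\OO+\pi^r\Ea$, with $\Ea$ an
Eichler order of level $d$, and let $\Ha$ be a suborder of $\Da$. The
local images $H(\Da)$ and $H(\Da|\Ha)$ are defined as in \S1, with
$\GL_2(k)$ in place of $\alge_\ad^*$ and $N=\det$. Consider the
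condition
\begin{itemize}
\item[$(*)$] a conjugate of $\Ha$ lies in $\OO+\pi^r\Ea'$, for some
Eichler order $\Ea'$ of level greater than $d$.
\end{itemize}

\begin{prop}\label{local}
If $d$ is odd or $(*)$ holds, then $H(\Da|\Ha)=k^*$. Otherwise
$H(\Da|\Ha)=\OO^*k^{*2}$.
\end{prop}

\begin{proof}
Conjugating $\Da$ and $\Ha$ together, we may assume $\Da=\Da(m,d-m)$
with $m=\lfloor d/2\rfloor$. This order is normalized by the scalars,
by $\mathrm{diag}(1,\epsilon)$ for $\epsilon\in\OO^*$, and by
$\smat0{\pi^m}{\pi^{d-m}}0$. So $H(\Da|\Ha)$ is a union of cosets of
$\OO^*k^{*2}$, and it contains $1$ and $-\pi^d$. It therefore equals
$k^*$ if it has an element of odd valuation, and $\OO^*k^{*2}$ if not.
This settles the case of odd $d$.

Let $d=2m$. If $H(\Da|\Ha)$ has an element of odd valuation, Lemma
\ref{key} gives $(*)$. Conversely, if $(*)$ holds, then
$g\Ha g^{-1}\subseteq\Da(m,j)$ for some $g$ and some $j>m$. Both
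$\Da(m,j)$ and $\tau^{-1}\Da(m,j)\tau=\Da(m+1,j-1)$ lie in $\Da$.
Hence $H(\Da|\Ha)$ contains $\det g$ and $\pi^{-1}\det g$, one of
which has odd valuation.
\end{proof}

\begin{cor}\label{normalizer}
We have $H(\Da)=k^*$ for odd $d$, and $H(\Da)=\OO^*k^{*2}$ for even
$d$.
\end{cor}

\begin{proof}
Conjugation is a linear map of determinant $1$ on $\MM_2(k)$, so it
preserves Haar measure, and no conjugate of $\Da$ is properly
contained in another. Thus $H(\Da)=H(\Da|\Da)$. Moreover $(*)$ fails
for $\Ha=\Da$, because $\Da(0,e)\subsetneq\Da(0,d)$ when $e>d$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}}
We return to the global notation. Let $H_\wp(\Da)$ and
$H_\wp(\Da|\Ha)$ be the local images at $\wp$, both taken to be
$N(\alge_\wp^*)$ if $\wp\notin X$. Recall that
$N(\alge_\wp^*)=K_\wp^*$ unless $\wp$ is a real place not splitting
$\alge$, and that a quaternion division algebra over a non-archimedean
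local field has a single maximal order \cite{vigneras}. At a place of
type (c), the latter fact shows that all of $\alge_\wp^*$ normalizes
$\Da_{0,\wp}$, and hence $\Da_\wp$. At the places of $X$ that split
$\alge$ we apply Proposition \ref{local} and Corollary
\ref{normalizer}, with $r=v_\wp(I)$. Altogether,
$$H_\wp(\Da)=\begin{cases}
K_\wp^*&\text{at the places (a)--(d),}\\
\OO_\wp^*K_\wp^{*2}&\text{at the other non-archimedean places,}\\
K_\wp^{*2}&\text{at the other archimedean places,}
\end{cases}$$
while $H_\wp(\Da|\Ha)$ is $K_\wp^*$ where $(*)$ holds and $H_\wp(\Da)$
everywhere else. Condition $(*)$ is the property in part (2), since
any local Eichler order is the completion of a global one, obtained by
changing $\Da_0$ at one place.

Each global image consists of all the ideles whose components lie in
the corresponding local images. Indeed, for an idele $x$ and almost
every $\wp$, we have $x_\wp\in\OO_\wp^*$ and
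$\Da_\wp\cong\MM_2(\OO_\wp)$, so a preimage of $x_\wp$ can be chosen
in $\Da_\wp^*$. Hence $H(\Da)\subseteq H(\Da|\Ha)$ are open subgroups
of $J_K$. The group $J_K/K^*H(\Da)$ is finite, since it is killed by
$2$ and is a quotient of a finitely generated group: the narrow class
group of a number field, or the divisor class group of a function
field. Both class fields are therefore defined.

We finish with class field theory (\cite{weil}, Ch.~XIII). A finite
abelian extension $\Omega/K$ lies in $\Sigma$, respectively in
$F(\Da|\Ha)$, if and only if its Artin map kills every $H_\wp(\Da)$,
respectively every $H_\wp(\Da|\Ha)$. This map kills all the groups
$K_\wp^{*2}$ exactly when $\mathrm{Gal}(\Omega/K)$ has exponent
dividing $2$. It kills $\OO_\wp^*$ exactly when $\wp$ is unramified,
and $K_\wp^*$ exactly when $\wp$ splits completely. With the local
images listed above, these are the two assertions of the theorem.\qed

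\section{Intersections of maximal orders}

We use the notation of \S2, and write $\Ma=\MM_2(\OO)$. The maximal
orders of $\MM_2(k)$ are the conjugates of $\Ma$. By the elementary
divisor theorem, the pair $(\Ma,g\Ma g^{-1})$ is conjugate to
$(\Ma,\tau^n\Ma\tau^{-n})$, where $n$ is the integer
$$\delta(g)=v(\det g)-2\min_{i,j}v(g_{ij}).$$
The latter pair has intersection $\Ea(0,n)$, so $\delta(g)$ is the
level of $\Ma\cap g\Ma g^{-1}$.

\begin{prop}\label{inter}
Every finite intersection of maximal orders in $\MM_2(k)$ has the form
$\OO+\pi^r\Ea$, with $\Ea$ an Eichler order and $r\geq0$. Every order
of this form is an intersection of three maximal orders.
\end{prop}

\begin{proof}
For $g=\smat10c{c\pi^s}$, with $c\in k^*$ and $s\geq0$, we have
$$g^{-1}\mat xyzw g=
\mat{x+cy}{c\pi^sy}{\pi^{-s}(w-x-cy+z/c)}{w-cy}.$$
Suppose that $s\leq v(c)\leq n-s$. If $\smat xyzw\in\Ea(0,n)$, then
$cy$ and $z/c$ lie in $\pi^s\OO$, so the matrix on the right is
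integral exactly when $x\equiv w\pmod{\pi^s}$. In other words,
\begin{equation}\label{triple}
\Ea(0,n)\cap g\Ma g^{-1}=\OO+\pi^s\Ea(-s,n-s).
\end{equation}
The choice $s=r$, $c=\pi^r$, $n=d+2r$ proves the second assertion for
orders $\Ea$ of level $d$.

Given a finite family of maximal orders, choose two members, possibly
equal, whose intersection has the largest level $n$. We may assume
that they are $\Ma$ and $\tau^n\Ma\tau^{-n}$. Write any member as
$g\Ma g^{-1}$. By column operations over $\OO$ and scaling, we can
make the first row of $g$ equal to $(1,0)$. Adding the second column
to the first if necessary, we get $v(g_{21})\leq v(g_{22})$. After
the second column is multiplied by a unit, $g$ has the form considered
above. By the choice of $n$,
$$\delta(g)=s+|v(c)|\leq n,\qquad
\delta(\tau^{-n}g)=s+|v(c)-n|\leq n.$$
Hence $s\leq v(c)\leq n-s$, and (\ref{triple}) applies to every
member. The orders (\ref{triple}) decrease as $s$ grows, so the one
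with the largest $s$ is the intersection of the whole family.
\end{proof}

\paragraph{Proof of Theorem \ref{three}}
An order of rank $4$ is determined by its completions, which can be
changed freely at finitely many places (\cite{commutative}, \S2), and
completion commutes with finite intersections. An order in any of the
three classes is maximal outside a finite set of places, all of which
split $\alge$. Applying Proposition \ref{inter} at these places shows
that class (2) is contained in class (1), and class (1) in class (3).
Class (3) is plainly contained in class (2).\qed

\section{Examples}

Condition $(*)$ can also be tested in coordinates. We illustrate this
with two results from \S6 of \cite{trees}. Here $\Ha\subseteq\Da$ are
as in Theorem \ref{main}, and at a place $\wp\in X$ splitting $\alge$
we use the notation of \S2 with $r=v_\wp(I)$.

\begin{ex}
Suppose that $\alge=\MM_2(K)$ and that $\Ha$ preserves a line. At any
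$\wp\in X$ we may assume $\Ha_\wp\subseteq\OO+\pi^r\MM_2(\OO)$. In a
basis of $\OO^2$ whose first vector spans the invariant line,
$\Ha_\wp$ is upper triangular, so it lies in $\Da(0,e)$ for every
$e\geq0$. Thus $(*)$ holds on all of $X$, and $F(\Da|\Ha)=K$.
\end{ex}

\begin{ex}
Suppose that $L=K\Ha$ is a separable quadratic field extension of $K$.
The ideles of $L$ centralize $\Ha$, so $F(\Da|\Ha)\subseteq L$. By
Theorem \ref{main}, equality holds exactly when $L\subseteq\Sigma$ and
$(*)$ fails at every $\wp\in X$ inert in $L$.

Assume $L\subseteq\Sigma$, and let $\wp\in X$ be inert, so that $\wp$
splits $\alge$. Write $\Ha_\wp=\OO[\pi^t\omega]$, where $\OO[\omega]$
is the ring of integers of the unramified extension $L_\wp$. If a
conjugate $h$ of $\pi^t\omega$ lies in $\Da(0,e)$, then
$$2r+e\leq v(h_{12}h_{21})=v\big(N(\pi^t\omega-h_{11})\big)
=2\min\{t,v(h_{11})\}\leq2t.$$
In particular $d_\wp\leq2(t-r)$. On the other hand, $\pi^t\omega$ has
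a conjugate in $\pi^t\MM_2(\OO)\subseteq\Da(t-r,t-r)$. So $(*)$ fails
exactly when $d_\wp=2(t-r)$. Consequently $F(\Da|\Ha)=L$ if
$L\subseteq\Sigma$ and the conductor of $\Ha$ has valuation
$v_\wp(I)+d_\wp/2$ at every inert $\wp\in X$, and $F(\Da|\Ha)=K$
otherwise. The case $I=\OO_X$, over a number field, is the one treated
in \cite{Chan} and \cite{Guo}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{optimal}
{\sc M. Arenas}, {\sc L. Arenas-Carmona} and {\sc J. Contreras},
\textit{On optimal embeddings and trees}, arXiv:1606.06396.

\bibitem{commutative}
{\sc L. Arenas-Carmona}, \textit{Representation fields for commutative
orders}, arXiv:1104.1809.

\bibitem{trees}
{\sc L. Arenas-Carmona}, \textit{Eichler orders, trees and
representation fields}, arXiv:1111.1473. We follow the numbering of
the version of November 2011.

\bibitem{Chan}
{\sc W.K. Chan} and {\sc F. Xu}, \textit{On representations of spinor
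genera}, Compositio Math. \textbf{140} (2004), 287--300.

\bibitem{Chevalley}
{\sc C. Chevalley}, \textit{L'arithm\'etique dans les alg\`ebres de
matrices}, Hermann, Paris, 1936.

\bibitem{CF}
{\sc T. Chinburg} and {\sc E. Friedman}, \textit{An embedding theorem
for quaternion algebras}, J. London Math. Soc. (2) \textbf{60} (1999),
33--44.

\bibitem{Guo}
{\sc X. Guo} and {\sc H. Qin}, \textit{An embedding theorem for
Eichler orders}, J. Number Theory \textbf{107} (2004), 207--214.

\bibitem{Hijikata}
{\sc H. Hijikata}, \textit{Explicit formula of the traces of Hecke
operators for $\Gamma_0(N)$}, J. Math. Soc. Japan \textbf{26} (1974),
56--82.

\bibitem{Tu}
{\sc F.-T. Tu}, \textit{On orders of $M(2,K)$ over a non-Archimedean
local field}, Int. J. Number Theory \textbf{7} (2011), 1137--1149.

\bibitem{vigneras}
{\sc M.-F. Vign\'eras}, \textit{Arithm\'etique des alg\`ebres de
quaternions}, Springer, Berlin, 1980.

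\bibitem{weil}
{\sc A. Weil}, \textit{Basic Number Theory}, 2nd ed., Springer,
Berlin, 1973.

\end{thebibliography}
\end{document}
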